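\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimAs}{\dim_{\mathrm A}^{\theta}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimuB}{\mathop{\overline{\dim}}\nolimits_{\mathrm B}}

\title[Overlapping self-affine sets by counting]
{Assouad-type Dimensions of Overlapping Self-affine Sets by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Fraser and Rutar on the Assouad
dimension of dominated rectangular self-affine sets: this dimension is at least
that of the principal projection plus that of the largest symbolic fibre, and if
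the projection satisfies the weak separation condition, then equality holds and
vertical slices may be used in place of symbolic fibres. The proof counts
separated points between two scales of fixed ratio. It uses no tangents, no
measures and no external results, and it shows that every sequence containing
all finite words codes a fibre of maximal dimension. The same method proves the
companion formula for the Assouad spectrum.
\end{abstract}
\maketitle

\section{Introduction}
A small piece of a self-affine carpet resembles the product of a piece of its
projection and a piece of a vertical slice. The Assouad dimension records the
thickest such piece, so it ought to be the dimension of the projection plus the
largest dimension of a slice. Mackay \cite{mac} proved this for
Bedford--McMullen and Gatzouras--Lalley carpets, and Fraser and Jordan \cite{fj}
treated certain carpets with no grid structure. Fraser and Rutar \cite{fr}
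obtained the formula with arbitrary overlaps in the plane, assuming only weak
separation of the projection.

In this note we derive their theorem, in its full generality, directly from the
definitions.

\subsection{Assouad-type dimensions}
We use the maximum norm on $\R^d$, and balls are closed. For a non-empty bounded
set $G$, let $N_r(G)$ be the smallest size of a cover of $G$ by balls of radius
$r$. The \emph{Assouad dimension} $\dimA G$ is the infimum of those $s\geq0$ for
which there is $C>0$ such that
\[
  N_r\bigl(G\cap B(x,R)\bigr)\leq C(R/r)^s
  \qquad\text{for all }x\in G\text{ and }0<r\leq R.
\]
As $G$ is bounded, one gets the same number by testing only small $R$. For
$\theta\in(0,1)$, the \emph{Assouad spectrum} $\dimAs G$ of Fraser and Yu
\cite{fy} is defined by testing only $R\leq1$ and $r=R^{1/\theta}$. The upper box
dimension $\dimuB G=\limsup_{r\to0}\log N_r(G)/\log(1/r)$ is clearly at most
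$\dimA G$.

\subsection{Iterated function systems and separation conditions}
A \emph{dominated rectangular IFS} is a finite family of maps
\[
  T_i(x,y)=\bigl(S_i(x),F_i(y)\bigr)=(\alpha_ix+u_i,\ \beta_iy+v_i),
  \qquad 0<\beta_i<\alpha_i<1,\quad i\in\I.
\]
After a homothetic change of coordinates, each $T_i$ maps $[0,1]^2$ into itself.
Let $K$ be the attractor, let $\pi(x,y)=x$, and write $K_x=\pi^{-1}(x)\cap K$.
The \emph{projected IFS} $\{S_i\}_{i\in\I}$ has attractor $\pi(K)$.

For a finite word $\sigma=i_1\cdots i_k$, put
$T_\sigma=T_{i_1}\circ\cdots\circ T_{i_k}$ and
$\alpha_\sigma=\alpha_{i_1}\cdots\alpha_{i_k}$, and define $S_\sigma$, $F_\sigma$
and $\beta_\sigma$ likewise. Put $\alpha_{\min}=\min_i\alpha_i$. Domination gives
\begin{equation}\label{e:flat}
  \beta_\sigma\leq\alpha_\sigma^{1/\theta_0},\qquad\text{where}\quad
  \theta_0=\max_{i\in\I}\frac{\log\alpha_i}{\log\beta_i}<1.
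\end{equation}
For $0<R<1$, let $\Lambda_R$ consist of the words $i_1\cdots i_k$ with
$\alpha_{i_1\cdots i_k}\leq R<\alpha_{i_1\cdots i_{k-1}}$. The sets $T_\sigma(K)$
with $\sigma\in\Lambda_R$ cover $K$. Set
\[
  t_R=\sup_{x\in\pi(K)}\#\bigl\{S_\sigma:\sigma\in\Lambda_R,\
  S_\sigma(\pi(K))\cap B(x,R)\neq\emptyset\bigr\}.
\]
This counts maps and not words. The projected IFS satisfies the \emph{weak
separation condition} (WSC) if $\sup_Rt_R<\infty$, and the \emph{asymptotically
weak separation condition} (AWSC) if $\log t_R/\log R\to0$ as $R\to0$.

\subsection{Symbolic fibres}
Write $\sigma\sim\tau$ if $S_\sigma=S_\tau$. Equivalent words may have different
lengths, but each class is finite, and $\sim$ is compatible with concatenation.
Let $\Omega=\I^{\N}$, and let $\eta|k$ be the prefix of $\eta\in\Omega$ of length
$k$. The \emph{symbolic fibre} of $\eta$ is the Hausdorff limit
\begin{equation}\label{e:fibre}
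  E_\eta=\lim_{k\to\infty}\bigcup_{\sigma\sim\eta|k}F_\sigma(X),
\end{equation}
where $X\subset\R$ is any non-empty compact set. We check in
Lemma~\ref{l:fibre} that this is well defined. (In \cite{fr} the same set is
indexed by the sequence of maps $(S_{\eta|k})_{k\geq1}$.)

A sequence in $\Omega$ is \emph{disjunctive} if every finite word occurs in it as
a block of consecutive letters. Listing all words one after another gives an
example.

\subsection{Statement and discussion of results}
The following is the main theorem of \cite{fr}. Its last sentence is a small
addition supplied by our proof.

\begin{itheorem}[Fraser--Rutar]\label{t:A}
Let $K$ be the attractor of a dominated rectangular IFS. Then
\[
  \dimA K\geq\dimA\pi(K)+\max_{\eta\in\Omega}\dimA E_\eta.
\]
If the projected IFS satisfies the WSC, then
\[
  \dimA K=\dimA\pi(K)+\max_{\eta\in\Omega}\dimA E_\eta
         =\dimA\pi(K)+\max_{x\in\pi(K)}\dimA K_x.
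\]
With or without the WSC, every disjunctive sequence attains the maximum over
$\Omega$.
\end{itheorem}

The original proof rests on the existence of weak tangents with positive
Hausdorff measure in the Assouad dimension \cite[Proposition~5.7]{kor}, a result
which goes back to Furstenberg. This is applied to the projection, to the fibres
and to the slices. The proof also needs a lemma to align the scales of tangents,
a uniform covering bound for fibres obtained by contradiction, a separate
comparison of slices with fibres, and a restriction of scales by way of the
Assouad spectrum \cite[\S\S2.1--2.3]{fr}.

Anttila and Rutar \cite{ar} later proved a stronger lower bound, for actual
slices of weakly dominated self-affine sets with no separation assumption, and
gave a condensed version of their argument for diagonal matrices. They construct
product-like tangents from a discrete form of Furstenberg's argument and further
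pigeonholing. Their equality concerns slices of weak tangents, and they transfer
it to slices of $K$ under a separation condition in the plane, which
Theorem~\ref{t:A} does not assume.

We work instead with one integer: the largest number $M_n(G)$ of points of $G$
whose mutual distances all lie in an interval of the form $(r,nr)$. For fixed
$n$ it is attained by a finite set, which may be perturbed and rescaled. Let
$\xi$ be disjunctive. The proof has three steps.
\begin{enumerate}
\item A finite configuration in a fibre is forced by a finite word, and this word
occurs in $\xi$. Hence $M_n(E_\eta)\leq M_n(E_\xi)$ for all $\eta$ and $n$. This
gives both the attainment of the maximum and the uniformity over fibres.
\item Applying one map $T_i$ repeatedly brings a horizontal and a vertical
configuration to the same size. Hence
$M_{\kappa n}(K)\geq M_n(\pi(K))M_n(E_\xi)$ for a constant $\kappa$.
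\item For fixed $n$ and small $r$, cylinders of width $nr$ have height less than
$r$. Under the WSC, a single count then bounds both $K$ and its slices.
\end{enumerate}

Several ingredients are borrowed. Describing the dimension through separated
finite sets goes back to Assouad \cite{ass}. The submultiplicativity behind
Lemma~\ref{l:count} is standard; compare \cite[Lemma~3.12]{kro} and
\cite[Theorem~A]{kru}. Concatenating words to obtain a large fibre, and covering
$K$ by grouping cylinders with the same projection, both come from \cite{fr}.
The principle that typical sequences maximize the Assouad dimension is familiar
from random fractals \cite{fmt}. Pushing a thin configuration into a cylinder to
obtain a product is used in \cite{ar}. The simplification comes from fixing $n$
before making any other choice, so that no tangent has to be constructed.

For completeness, we also prove the second theorem of \cite{fr}.

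\begin{itheorem}[Fraser--Rutar]\label{t:B}
Let $K$ be the attractor of a dominated rectangular IFS, and let
$\theta_0\leq\theta<1$. Then
\[
  \dimAs K\geq\dimH\pi(K)+\max_{\eta\in\Omega}\dimAs E_\eta,
\]
with equality if the projected IFS satisfies the AWSC.
\end{itheorem}

The proof of Theorem~\ref{t:A} quotes nothing. For Theorem~\ref{t:B} we use, as
in \cite{fr}, Falconer's theorem \cite{fal} that the box dimension of the
attractor of any finite family of contracting similarities exists and equals its
Hausdorff dimension.

\section{Proofs of main results}
\subsection{Patterns and covering numbers}
For $0<r<R$, an \emph{$(r,R)$-pattern} is a non-empty finite set in which any two
distinct points $z,z'$ satisfy $r<|z-z'|<R$. For a non-empty bounded set
$G\subset\R^d$, let $M(G;r,R)$ be the largest size of an $(r,R)$-pattern in $G$.
For real $n>1$, put
\[
  M_n(G)=\max_{r>0}M(G;r,nr).
\]
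A ball of radius $r/2$ contains at most one point of an $(r,R)$-pattern, so
\begin{equation}\label{e:pack}
  M(G;r,R)\leq\sup_{x\in G}N_{r/2}\bigl(G\cap B(x,R)\bigr).
\end{equation}
In particular, the maxima above are taken over bounded sets of integers.
Conversely, taking a maximal subset of $H$ with mutual distances greater than
$r$ shows that
\begin{equation}\label{e:cover}
  N_r(H)\leq M(G;r,R)\qquad\text{if }H\subset G\text{ and }
  \operatorname{diam}H<R.
\end{equation}

\begin{lemma}\label{l:count}
Let $G\subset\R^d$ be non-empty and bounded.
\begin{enumerate}
\item[(i)] If $n>3$ and $M(G;r,nr)\leq L$ for all sufficiently small $r$, then
$\dimA G\leq\log L/\log(n/3)$.
\item[(ii)] $\dimA G=\lim_{n\to\infty}\log M_n(G)/\log n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $R$ be small and let $H\subset G$ have diameter less than $R$. By
\eqref{e:cover}, $H$ is a union of at most $L$ sets of diameter less than $3R/n$.
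Iterating, it is a union of at most $L^k$ sets of diameter less than $(3/n)^kR$.
Hence $N_r(H)\leq L(R/r)^{\log L/\log(n/3)}$ for all $0<r\leq R$.

(ii) If $s>\dimA G$, then (i) and \eqref{e:pack} give
$(n/3)^{\dimA G}\leq M_n(G)\leq C(2n)^s$ for all $n>3$, with $C$ independent of
$n$.
\end{proof}

\subsection{Symbolic fibres and uniformity}
Write $I_\sigma=F_\sigma([0,1])$. This is an interval of length $\beta_\sigma$,
and it contains the second coordinate of every point of $T_\sigma(K)$.

\begin{lemma}\label{l:fibre}
Let $\eta\in\Omega$. The limit \eqref{e:fibre} exists and is the same for every
$X$. Moreover:
\begin{enumerate}
\item[(i)] $\{x_\eta\}\times E_\eta\subset K$ for some $x_\eta\in\pi(K)$.
\item[(ii)] $E_\eta$ meets $I_\sigma$ whenever $\sigma$ is equivalent to a prefix
of $\eta$.
\item[(iii)] Let $m=M(E_\eta;r,R)$. For every large $k$, there are words
$\sigma_1,\dots,\sigma_m\sim\eta|k$ such that $\beta_{\sigma_j}<r$ for all $j$,
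and $r<|y-y'|<R$ whenever $y\in I_{\sigma_j}$, $y'\in I_{\sigma_{j'}}$ and
$j\neq j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\eta=i_1i_2\cdots$, and let $z_k=(x_k,y_k)\in K$ be the point coded by
$i_{k+1}i_{k+2}\cdots$, so that $z_k=T_{i_{k+1}}(z_{k+1})$. The sets
\[
  Y_k=\{F_\sigma(y_k):\sigma\sim\eta|k\}\subset[0,1]
\]
increase with $k$, since $\sigma\sim\eta|k$ implies
$\sigma i_{k+1}\sim\eta|(k+1)$. They therefore converge to the closure of their
union. By \eqref{e:flat}, $\max_{\sigma\sim\eta|k}\beta_\sigma\to0$, so the sets
in \eqref{e:fibre} have the same limit, whatever $X$ is.

If $\sigma\sim\eta|k$, then $(x_0,F_\sigma(y_k))=T_\sigma(z_k)\in K$ and
$F_\sigma(y_k)\in I_\sigma\cap E_\eta$. This gives (i), with $x_\eta=x_0$, and
(ii). For (iii), take an $(r,R)$-pattern of $m$ points in $E_\eta$ and let
$\varepsilon>0$. For large $k$, the $\varepsilon$-neighbourhood of each of these
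points contains some $I_\sigma$ with $\sigma\sim\eta|k$. A pattern is defined by
finitely many strict inequalities, so (iii) follows on taking $\varepsilon$
small.
\end{proof}

\begin{proposition}\label{p:copy}
For all $\eta\in\Omega$ and $0<r<R$, there is a non-empty word $\tau$ such that
\begin{equation}\label{e:copy}
  M(E_\xi;\beta_\omega r,\beta_\omega R)\geq M(E_\eta;r,R)
\end{equation}
for every word $\omega$ and every $\xi\in\Omega$ beginning with $\omega\tau$. In
particular, if $\xi$ is disjunctive, then $M_n(E_\eta)\leq M_n(E_\xi)$ for all
$\eta\in\Omega$ and $n>1$.
\end{proposition}
\begin{proof}
Take $k\geq1$ and $\sigma_1,\dots,\sigma_m$ from Lemma~\ref{l:fibre}(iii), and
put $\tau=\eta|k$. Since $\omega\sigma_j\sim\omega\tau$,
Lemma~\ref{l:fibre}(ii) gives a point of $E_\xi$ in each interval
$I_{\omega\sigma_j}=F_\omega(I_{\sigma_j})$. These $m$ points form a
$(\beta_\omega r,\beta_\omega R)$-pattern. Finally, a disjunctive sequence begins
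with $\omega\tau$ for some $\omega$.
\end{proof}

\subsection{Assouad dimension and slices}
We bound the size of patterns in $K$ from below and from above. Neither bound
assumes any separation. Fix a letter $i\in\I$ and put $\kappa=\alpha_i/\beta_i>1$.

\begin{proposition}\label{p:lower}
For all $\eta\in\Omega$ and $n>1$,
\[
  M_{\kappa n}(K)\geq M_n(\pi(K))\,M_n(E_\eta).
\]
\end{proposition}
\begin{proof}
Choose $a>0$ and a set $A\subset K$ which $\pi$ maps bijectively onto an
$(a,na)$-pattern of $M_n(\pi(K))$ points. Choose $b>0$ with
$M(E_\eta;b,nb)=M_n(E_\eta)=:m$. Take $\sigma_1,\dots,\sigma_m\sim\eta|k$ from
Lemma~\ref{l:fibre}(iii) for the scales $(b,nb)$, with $k$ so large that
$\alpha_{\eta|k}a\leq b$. There is then an integer $\ell\geq0$ with
$\kappa^\ell\alpha_{\eta|k}a/b\in[1,\kappa)$. Let $\omega$ consist of $\ell$
copies of $i$ and put $r=\beta_\omega b$, so that
\[
  r\leq\alpha_\omega\alpha_{\eta|k}\,a<\kappa r.
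\]
Consider the points $T_{\omega\sigma_j}(z)\in K$, indexed by the pairs $(j,z)$
with $1\leq j\leq m$ and $z\in A$, and compare those indexed by $(j,z)$ and
$(j',z')$. The maps $S_{\omega\sigma_j}$ all coincide, so the horizontal distance
is $\alpha_\omega\alpha_{\eta|k}|\pi(z)-\pi(z')|$. This is less than $\kappa nr$,
and is greater than $r$ if $z\neq z'$. By the choice of the $\sigma_j$, the
vertical distance is less than $nr$, and is greater than $r$ if $j\neq j'$. We
have found an $(r,\kappa nr)$-pattern of $m\cdot\#A$ points.
\end{proof}

For the upper bound, write $m(r,R)=\max_{\eta\in\Omega}M(E_\eta;r,R)$.

\begin{proposition}\label{p:upper}
Let $0<R<1$, $R^{1/\theta_0}\leq r<R$ and $x\in\pi(K)$. Then
\[
  M(K;r,R)\leq24\,t_R\,N_{r/R}(\pi(K))\,m(r,R),\qquad
  M(K_x;r,R)\leq12\,t_R\,m(r,R).
\]
\end{proposition}
\begin{proof}
Let $Z\subset K$ be an $(r,R)$-pattern. For each $z\in Z$, choose
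$\sigma(z)\in\Lambda_R$ with $z\in T_{\sigma(z)}(K)$. These words lie in at most
$t_R$ equivalence classes. Fix one of the words, say $\tau$, let
$Z'=\{z\in Z:\sigma(z)\sim\tau\}$, and let $\eta\in\Omega$ begin with $\tau$.

The second coordinate of $z\in Z'$ lies in $I_{\sigma(z)}$. This interval has
length at most $r$ by \eqref{e:flat}, and contains a point $e_z\in E_\eta$ by
Lemma~\ref{l:fibre}(ii). The set $\{e_z:z\in Z'\}$ has diameter less than $3R$,
so it splits into three sets of diameter less than $R$. By \eqref{e:cover}, it is
covered by $3m(r,R)$ balls of radius $r$. Doubling their radii, we cover the
second coordinates of $Z'$, which are therefore covered by $12m(r,R)$ intervals
of length $r$.

The first coordinates of $Z'$ lie in $S_\tau(\pi(K))$. As $\alpha_\tau\leq R$,
they are covered by $2N_{r/R}(\pi(K))$ intervals of length $r$. If $Z\subset K_x$,
one interval suffices. A square of side $r$ contains at most one point of $Z$, so
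summing over the classes gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $\xi$ be disjunctive. By Lemma~\ref{l:count}(ii), Propositions~\ref{p:copy}
and~\ref{p:lower} give, respectively,
\[
  \dimA E_\xi=\max_{\eta\in\Omega}\dimA E_\eta
  \qquad\text{and}\qquad
  \dimA K\geq\dimA\pi(K)+\dimA E_\xi.
\]
Now suppose that $t=\sup_Rt_R<\infty$, and fix $n>3$. Since $\theta_0<1$,
Proposition~\ref{p:upper} applies with $R=nr$ for all small $r$. Also
$m(r,nr)\leq M_n(E_\xi)$ by Proposition~\ref{p:copy}. Hence, by
Lemma~\ref{l:count}(i),
\[
  \dimA K\leq\frac{\log\bigl(24t\,N_{1/n}(\pi(K))\,M_n(E_\xi)\bigr)}{\log(n/3)},
  \qquad
  \dimA K_x\leq\frac{\log\bigl(12t\,M_n(E_\xi)\bigr)}{\log(n/3)}
\]
for every $x\in\pi(K)$. Letting $n\to\infty$, we obtain
\[
  \dimA K\leq\dimuB\pi(K)+\dimA E_\xi\leq\dimA\pi(K)+\dimA E_\xi
\]
and $\dimA K_x\leq\dimA E_\xi$. By Lemma~\ref{l:fibre}(i), the last inequality is
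an equality for $x=x_\xi$.
\end{proof}

\subsection{Assouad spectrum}
Fix $\theta_0\leq\theta<1$. In this subsection $r$ always denotes $R^{1/\theta}$,
so that $R^{1/\theta_0}\leq r<R$. In \eqref{e:pack} and \eqref{e:cover},
multiplying either scale by a constant changes the counts by a bounded factor.
Consequently, for every non-empty bounded set $G$,
\begin{equation}\label{e:spectrum}
  \dimAs G=\limsup_{R\to0}\frac{\log M(G;r,R)}{\log(R/r)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Put $s=\limsup_{R\to0}\log m(r,R)/\log(R/r)$. By \eqref{e:spectrum},
$\dimAs E_\eta\leq s$ for every $\eta$.

\emph{Some fibre attains $s$.}
Given a word $\omega$ and $q\in\N$, let $\ell=\lceil1/\beta_\omega\rceil$ and
choose $R<1/q$ with $m(r,R)\geq\ell\,(R/r)^{s-1/q}$. Take the word $\tau$ given by
Proposition~\ref{p:copy} for a fibre attaining $m(r,R)$. If $\xi$ begins with
$\omega\tau$, then $E_\xi$ contains a $(\beta_\omega r,\beta_\omega R)$-pattern of
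$m(r,R)$ points. Listing these in increasing order and keeping every $\ell$th
one, starting with the first, shows that
\[
  M(E_\xi;r,R)\geq(R/r)^{s-1/q}.
\]
Start with the empty word and carry out this step for $q=1,2,\dots$, each time
replacing $\omega$ by $\omega\tau$. The resulting sequence $\xi$ satisfies
$\dimAs E_\xi=s$.

\emph{Lower bound.}
Let $R$ be small. Keeping every third point of a largest $(r,R)$-pattern gives a
$(3r,R)$-pattern $Y\subset E_\xi$ with $\#Y\geq M(E_\xi;r,R)/3$. For each
$y\in Y$, use Lemma~\ref{l:fibre}(i) to choose $\sigma(y)\in\Lambda_R$ with
$(x_\xi,y)\in T_{\sigma(y)}(K)$. Then
$\alpha_{\min}R<\alpha_{\sigma(y)}\leq R$ and $\beta_{\sigma(y)}\leq r$. Put
$\delta=r/(\alpha_{\min}R)$, and let $A\subset K$ be a maximal set of points whose
first coordinates are more than $\delta$ apart, so that
$\#A\geq N_\delta(\pi(K))$.

Consider the points $T_{\sigma(y)}(z)$ with $y\in Y$ and $z\in A$. Those with
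different $y$ are more than $r$ apart vertically. Those with the same $y$ and
different $z$ are more than $r$ apart horizontally. The whole set has diameter
less than $3R$, so it splits into at most nine $(r,R)$-patterns. Thus
\[
  27\,M(K;r,R)\geq N_\delta(\pi(K))\,M(E_\xi;r,R).
\]
Since $\pi(K)$ has box dimension $\dimH\pi(K)$, \eqref{e:spectrum} gives
$\dimAs K\geq\dimH\pi(K)+s$.

\emph{Upper bound.}
Under the AWSC, $\log t_R/\log(R/r)\to0$. Proposition~\ref{p:upper} and
\eqref{e:spectrum} then give $\dimAs K\leq\dimuB\pi(K)+s=\dimH\pi(K)+s$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ar} R.~Anttila and A.~Rutar,
\emph{Fibre stability for dominated self-affine sets}, arXiv:2412.06579.

\bibitem{ass} P.~Assouad,
\emph{Plongements lipschitziens dans $\R^n$},
Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{fal} K.~J. Falconer,
\emph{Dimensions and measures of quasi self-similar sets},
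Proc. Amer. Math. Soc. \textbf{106} (1989), 543--554.

\bibitem{fj} J.~M. Fraser and T.~Jordan,
\emph{The Assouad dimension of self-affine carpets with no grid structure},
Proc. Amer. Math. Soc. \textbf{145} (2017), 4905--4918.

\bibitem{fmt} J.~M. Fraser, J.~J. Miao and S.~Troscheit,
\emph{The Assouad dimension of randomly generated fractals},
Ergodic Theory Dynam. Systems \textbf{38} (2018), 982--1011.

\bibitem{fr} J.~M. Fraser and A.~Rutar,
\emph{Assouad-type dimensions of overlapping self-affine sets},
Ann. Fenn. Math. \textbf{49} (2024), 3--21; arXiv:2209.13952.

\bibitem{fy} J.~M. Fraser and H.~Yu,
\emph{New dimension spectra: finer information on scaling and homogeneity},
Adv. Math. \textbf{329} (2018), 273--328.

\bibitem{kor} A.~K\"aenm\"aki, T.~Ojala and E.~Rossi,
\emph{Rigidity of quasisymmetric mappings on self-affine carpets},
Int. Math. Res. Not. IMRN (2018), 3769--3799.

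\bibitem{kro} A.~K\"aenm\"aki and E.~Rossi,
\emph{Weak separation condition, Assouad dimension, and Furstenberg homogeneity},
arXiv:1506.07851.

\bibitem{kru} A.~K\"aenm\"aki and A.~Rutar,
\emph{Regularity of non-autonomous self-similar sets}, arXiv:2410.17944.

\bibitem{mac} J.~M. Mackay,
\emph{Assouad dimension of self-affine carpets},
Conform. Geom. Dyn. \textbf{15} (2011), 177--187.
\end{thebibliography}
\end{document}
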